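\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}

\begin{document}
\title[Stillman's problem for differential equations]{Stillman's problem for\\ algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stillman asked whether the projective dimension of an ideal is bounded in
terms of the number and the degrees of its generators, whatever the number
of variables. Ananyan and Hochster showed that it is, by constructing
{\em small subalgebras}. We solve the corresponding problem for algebraic
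differential equations, ordinary or partial, in characteristic zero. Any
$k$ differential polynomials of bounded order and degree lie in a
differential polynomial subalgebra on boundedly many generators, over which
the ambient ring is faithfully flat and whose prime ideals stay prime. As a
consequence, the differential Nullstellensatz, the number of irreducible
components, their Kolchin polynomials (up to the contribution of the
ambient space), and the projective dimensions of all prolongations admit
bounds that do not involve the number of unknown functions.
\end{abstract}

\maketitle

\section{Results}

\subsection*{Small differential subalgebras}
Many invariants of an ideal generated by $k$ polynomials of degree at most
$d$ can be bounded without knowing the number of variables. B\'ezout's
theorem does this for the number of irreducible components, and
Koll\'ar's theorem \cite{Kollar88} does it for the Nullstellensatz.
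Stillman \cite[Problem 3.14]{Peeva09} asked for such a bound on the
projective dimension. The answer by Ananyan and Hochster \cite{Ananyan20}
gives a common reason for these phenomena: the polynomials lie in a
subalgebra generated by a prime regular sequence of bounded length. Further
proofs of Stillman's conjecture, some based on the Noetherianity up to
symmetry established in \cite{Draisma19}, are given in
\cite{Erman19,DraismaLL19}. Explicit bounds are given in \cite{Caviglia25}.

We ask the same question for differential equations. Here the results just
quoted do not suffice, because a differential ideal is generated by the
infinitely many derivatives of the given equations, and these derivatives
can satisfy relations that are invisible in the equations themselves.

Throughout, $K$ is a field of characteristic $0$ with $m\geq 1$ commuting
derivations $\partial_1,\ldots,\partial_m$. We write $\NN=\{0,1,\ldots\}$
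and $[n]=\{1,\ldots,n\}$, and for $\alpha\in\NN^m$ we use the multi-index
notation $\partial^\alpha$ and $|\alpha|$. Let
\[ S=K\{x_1,\ldots,x_n\}=K[x_{i,\alpha}\mid i\in[n],\ \alpha\in\NN^m],
\qquad x_{i,\alpha}=\partial^\alpha x_i, \]
be the ring of differential polynomials in $n$ unknowns. The {\em degree}
of $f\in S$ is its total degree in the $x_{i,\alpha}$, and its {\em order}
is the largest $|\alpha|$ that occurs in it. A {\em form} is a polynomial
that is homogeneous for the degree.

\begin{thm}[Small differential subalgebras] \label{thm:Small}
There exists a natural number $N_0$, depending only on $m,k,d,h$, with the
following property. For every $K$, every $n$, and all $f_1,\ldots,f_k\in S$
of degree at most $d$ and order at most $h$, there are $s\leq N_0$ forms
$g_1,\ldots,g_s\in S$ for which the homomorphism of differential
$K$-algebras
\[ \phi:K\{y_1,\ldots,y_s\}\rightarrow S,\qquad y_j\mapsto g_j, \]
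satisfies:
\begin{enumerate}
\item $\phi$ is faithfully flat;
\item $\phi(\fp)S$ is prime for every prime ideal $\fp$, differential or
not; and
\item $f_i=\phi(F_i)$ for certain $F_1,\ldots,F_k$.
\end{enumerate}
Moreover, the $g_j$ and the $F_i$ have degree at most $d$ and order at most
$dh$.
\end{thm}

\begin{ex}
Take $m=1$ and
\[ f_1=\sum_{i=1}^n x_i^2,\qquad f_2=\sum_{i=1}^n (x_i')^2,\qquad
f_3=\sum_{i=1}^n x_ix_i''. \]
Every non-trivial linear combination of these quadrics has rank at least
$n$. For large $n$ they therefore behave as independent variables in the
sense of \cite{Ananyan20}. Yet $f_1''=2f_2+2f_3$. Theorem
\ref{thm:HighStrength} below implies that for large $n$ one can take
$g_1=f_1$ and $g_2=f_2$. The point is that how large $n$ must be does not
depend on how often we differentiate.
\end{ex}

\subsection*{Uniform bounds}
We write $\{f_1,\ldots,f_k\}$ for the radical differential ideal generated
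by the $f_i$. It is the intersection of its finitely many minimal primes,
called its {\em components}. The {\em $r$-th prolongation} of the system is
the ordinary ideal
\[ I_r:=(\partial^\theta f_i\mid i\in[k],\ |\theta|\leq r)\subseteq S. \]
The {\em Kolchin polynomial} $\omega_\fP(t)$ of a prime differential ideal
$\fP$ gives, for large $t$, the transcendence degree over $K$ of the
$x_{i,\alpha}$ with $|\alpha|\leq t$ modulo $\fP$.

The effective differential Nullstellensatz asks how far one must prolong a
system to exhibit a given consequence, for instance the consequence $1=0$.
Bounds are proved in
\cite{Golubitsky09,DAlfonso14,Gustavson16,Gustavson18,Ovchinnikov22}, and
bounds on the components in \cite{Harrison12,Li23}. All of them grow with
$n$, either directly or through the dimension of an auxiliary variety.
Theorem \ref{thm:Small} replaces this dependence by a dependence on the
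number of equations.

\begin{thm}[Bounds independent of the number of unknowns]
\label{thm:Bounds}
There exist a natural number $N_1$ and a finite set $\Omega$ of
polynomials, both depending only on $m,k,d,h$, such that the following
hold for every $K$, every $n$, and all $f_0,f_1,\ldots,f_k\in S$ of degree
at most $d$ and order at most $h$.
\begin{enumerate}
\item If $f_0\in\{f_1,\ldots,f_k\}$, then $f_0^{N_1}\in I_{N_1}$.
\label{it:null}
\item The ideal $\{f_1,\ldots,f_k\}$ has at most $N_1$ components.
\label{it:comp}
\item For each component $\fP$ the polynomial
$n\binom{t+m}{m}-\omega_\fP(t)$ lies in $\Omega$.
\label{it:kolchin}
\item For all $r\geq 0$ the $S$-module $S/I_r$ has projective dimension at
most $N_1(r+1)^m$.
\label{it:pd}
\end{enumerate}
\end{thm}

Part \eqref{it:pd} is a Stillman bound for all prolongations at once, and
it is linear in the number of their generators. The exponent $m$ is optimal
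already for the single equation $x_1=0$.

The closest earlier results that we know of concern equations of order $0$
with constant coefficients and $m=1$, whose prolongations define jet
schemes. Forms of high strength cut out a complete intersection with
rational singularities \cite{Kazhdan21}, and the jet schemes of such a
variety are irreducible \cite{Mustata01}. Our argument does not go through
singularity theory, and it allows arbitrary orders, coefficients, and
numbers of derivations.

\subsection*{Preview}
Section \ref{sec:Prime} collects the commutative algebra that we need.
Its only deep ingredient is Theorem \ref{thm:AH} of Ananyan and Hochster.
In Section \ref{sec:Model} we exhibit model systems whose derivatives form
a prime sequence, by means of a weight that is quadratic in the order of
differentiation. Section \ref{sec:Strength} introduces {\em differential
strength}, which is strength modulo total derivatives, and shows that a
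system of high differential strength specialises to a model system. This
specialisation imposes only boundedly many algebraic conditions, which is
why one application of Theorem \ref{thm:AH} controls infinitely many
derivatives. The main theorems follow in Section \ref{sec:Proofs}.

\section{Prime sequences and strength} \label{sec:Prime}

In this section the derivations play no role, and $R$ is a polynomial ring
over $K$, possibly in infinitely many variables.

\begin{de}
A family of forms of positive degree in $R$ is a {\em prime sequence} if
each finite subfamily is a regular sequence in $R\otimes_K\overline K$ and
generates a prime ideal there.
\end{de}

Adjoining variables to $R$ does not affect this property. Given real
weights $\rho$ on the variables, we write $\ini_\rho(p)$ for the sum of the
terms of largest weight in a non-zero polynomial $p$.

\begin{lm} \label{lm:Degeneration}
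Let $p_1,\ldots,p_q$ be polynomials in finitely many variables over a
field, and let $\rho$ be positive. If the $\ini_\rho(p_i)$ form a regular
sequence that generates a prime ideal, then so do the $p_i$. Consequently,
a family of forms in $R$ is a prime sequence as soon as its initial forms
for some real weights are one.
\end{lm}

\begin{proof}
Filter the polynomial ring and its quotients $A$ by weight. The weights of
the monomials form a well-ordered set, so each non-zero $p\in A$ has a
non-zero leading form $\bar p\in\operatorname{gr}A$. If $\bar p$ is not a
zero divisor, then neither is $p$, and
$\operatorname{gr}(A/pA)=(\operatorname{gr}A)/(\bar p)$. By induction the
$p_i$ form a regular sequence, and the quotient by them has a domain as its
associated graded ring. Hence that quotient is a domain.

For the last statement, a finite subfamily involves finitely many
variables, and adding a constant to all weights does not change the initial
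form of a form.
\end{proof}

\begin{lm} \label{lm:Specialisation}
Let $\pi:R\rightarrow R'$ be a homomorphism of polynomial rings over $K$
that sends the variables to linear forms, and let $(p_i)_i$ be a family of
forms in $R$. If $(\pi(p_i))_i$ is a prime sequence, then so is $(p_i)_i$.
\end{lm}

\begin{proof}
Apply the automorphism of $R\otimes R'$ that fixes $R'$ and sends each
variable $x$ of $R$ to $x+\pi(x)$. Give the variables of $R$ weight $-1$
and those of $R'$ weight $0$. The image of $p_i$ has initial form
$\pi(p_i)$, so Lemma \ref{lm:Degeneration} applies.
\end{proof}

\begin{lm} \label{lm:Flat}
If $(p_i)_{i\in I}$ is a prime sequence in $R$, then the homomorphism
$K[Y_i\mid i\in I]\rightarrow R$, $Y_i\mapsto p_i$, is faithfully flat, and
it extends prime ideals to prime ideals.
\end{lm}

\begin{proof}
First let $I$ be finite. We may assume that $R$ has finitely many
variables. As the $p_i$ form a homogeneous regular sequence, $R$ is free
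over $K[Y]$. Let $\fp\subseteq K[Y]$ be prime, let $L$ be an algebraic
closure of the fraction field of $K[Y]/\fp$, and let $c_i\in L$ be the
image of $Y_i$. By freeness $R/\fp R$ embeds into
$(R\otimes_K L)/(p_i-c_i\mid i\in I)$. This ring is a domain by Lemma
\ref{lm:Degeneration} with all weights equal to $1$, since a domain over
$\overline K$ stays a domain over $L$.

In general, each finitely generated ideal of $K[Y]$ is extended from a
subring in finitely many $Y_i$. Flatness and the equality $JR\cap K[Y]=J$
can be checked on such ideals $J$, and so follow from the finite case.
Finally, $\fp R$ is the directed union of the extensions of the
intersections of $\fp$ with these subrings, and is therefore prime.
\end{proof}

The {\em strength} of a form $p$ of positive degree is the least $r\geq0$
such that $p=\sum_{i=1}^r a_ib_i$ with forms $a_i,b_i\in R$ of positive
degree. It is $\infty$ if $p$ is a non-zero linear form. This differs by
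one from the convention in \cite{Ananyan20}. The following theorem is
proved there for algebraically closed fields, and in
\cite[\S1.3 and \S4]{Erman19} for all perfect fields.

\begin{thm}[\cite{Ananyan20,Erman19}] \label{thm:AH}
There is a number $A(q,d)$, independent of $K$ and $R$, such that $q$ forms
of degrees between $1$ and $d$ are a regular sequence whenever each
non-trivial linear combination of forms of equal degree among them has
strength greater than $A(q,d)$.
\end{thm}

We shall twice use the regularisation procedure of
\cite{Schmidt85,Ananyan20}, in which a form of low strength is traded for
its factors. It terminates for the following reason.

\begin{lm} \label{lm:Descent}
Let $T$ be a finite totally ordered set and let $b:\NN\rightarrow\NN$ be a
function. Consider finite lists of objects, each of which has a type in
$T$. A move on a list of length $q$ removes one object and adds at most
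$b(q)$ objects of smaller type. Then every sequence of moves is finite, and
the lengths of the lists in it are bounded in terms of $T$, $b$, and the
initial length.
\end{lm}

\begin{proof}
Record the number of objects of each type. A move decreases this vector
lexicographically, with the largest type read first. The possible sequences
of vectors thus form finitely many finitely branching trees without
infinite paths. These trees are finite by K\"onig's lemma.
\end{proof}

A partition of the variables of $R$ into groups defines a multigrading, by
the degree in each group.

\begin{lm} \label{lm:Multigraded}
There is a number $t(C,d)$ such that any at most $C$ multihomogeneous forms
of degrees between $1$ and $d$ lie in $K[p_1,\ldots,p_q]$ for some regular
sequence $p_1,\ldots,p_q$ of multihomogeneous forms with $q\leq t(C,d)$.
\end{lm}

\begin{proof}
Start with the given list. If the current list has length $q$ and is not a
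regular sequence, then a non-trivial combination of forms of one degree
has strength at most $A(q,d)$. Pass to a multihomogeneous component in
which a non-zero coefficient occurs. A multidegree of total degree at most
$d$ splits into two in at most $2^d$ ways. So we obtain a non-trivial
combination that is a sum of at most $2^dA(q,d)$ products of two
multihomogeneous forms of smaller degree. Replace one form with a non-zero
coefficient by these factors. The algebra generated by the list does not
shrink, and Lemma \ref{lm:Descent} applies with the degree as the type.
\end{proof}

\section{Model systems} \label{sec:Model}

In this section we work over an algebraically closed field $L$ of
characteristic $0$ on which all derivations vanish, and we denote the
derivations by $D_1,\ldots,D_m$. Fix positive integers $e_1,\ldots,e_s$ and
set
\[ \Gamma:=\{(j,a,c)\mid j\in[s],\ a\in\{1,2\},\
c\in\{0,\ldots,e_j-1\}^m\}. \]
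For $\gamma=(j,a,c)$ we write $j(\gamma):=j$ and $e(\gamma):=e_j$. Let
$L\{v\}$ be the ring of differential polynomials in unknowns $v_{\gamma,i}$
with $\gamma\in\Gamma$ and $i\in[e(\gamma)]$.

Let $\xi_1,\xi_2,\ldots$ be $m$-tuples of variables. For $e=e(\gamma)$ and
$Q\in L[\xi_1,\ldots,\xi_e]$ we define $Q\langle v_\gamma\rangle\in L\{v\}$
by linear extension of
\[ \xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_e^{\alpha_e}\ \mapsto\
(D^{\alpha_1}v_{\gamma,1})\cdots(D^{\alpha_e}v_{\gamma,e}). \]
By the Leibniz rule, $D_l$ corresponds to multiplication by the $l$-th
coordinate $\sigma_l$ of $\sigma:=\xi_1+\cdots+\xi_e$.

\begin{de}
A {\em model system} consists of forms
\[ G_j=\sum_{\gamma:\,e(\gamma)=e_j}Q_{j,\gamma}\langle v_\gamma\rangle
+E_j,\qquad j\in[s], \]
such that $Q_{j,\gamma}(0)$ equals $1$ if $j=j(\gamma)$ and $0$ otherwise,
and such that $E_j$ is a form of degree $e_j$ in the unknowns
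$v_{\gamma,i}$ with $e(\gamma)<e_j$ and their derivatives.
\end{de}

Note that only the constant terms of the $Q_{j,\gamma}$ are prescribed.

\begin{prop} \label{prop:Model}
For a model system, the forms $D^\theta G_j$ with $j\in[s]$ and
$\theta\in\NN^m$ are a prime sequence.
\end{prop}

The idea is to select, from each derivative, monomials in variables that
are used for no other derivative. For $m=1$ and the form $v_1v_2+v_3v_4$
one selects $v_1^{(b)}v_2^{(b)}$ from the derivative of order $2b$, and
$v_3^{(b+1)}v_4^{(b)}$ from that of order $2b+1$. Monomials of this kind
are used in \cite{Ishii11} for the jet schemes of general hypersurfaces. We
need weights for which they are the initial terms.

\begin{proof}
First assume that all $E_j$ are zero. For $\gamma=(j,a,c)$ give the
variable $D^\alpha v_{\gamma,i}$ the weight
\[ -\|\alpha-\delta_{i1}c+c/e_j\|^2, \]
where $\|\cdot\|$ is the Euclidean norm and $\delta$ is the Kronecker
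delta. Fix $j$ and $\theta$, and set $e:=e_j$. A monomial in $D^\theta G_j$
is of the form $\prod_iD^{\alpha_i}v_{\gamma,i}$, where $\gamma=(j',a,c)$
satisfies $e_{j'}=e$ and $\xi^\alpha$ occurs in
$\sigma^\theta Q_{j,\gamma}$. Hence $\sum_i\alpha_i=\theta+\beta$ with
$\beta\in\NN^m$, and the terms with $\beta=0$ are precisely those of
$Q_{j,\gamma}(0)\sigma^\theta$.

The $e$ vectors $b_i:=\alpha_i-\delta_{i1}c+c/e$ also have sum
$\theta+\beta$. So the weight of the monomial is
\[ -\sum_{i=1}^e\|b_i\|^2\ \leq\ -\frac{\|\theta+\beta\|^2}{e}\ \leq\
-\frac{\|\theta\|^2}{e}. \]
Equality holds throughout if and only if $\beta=0$ and $b_i=\theta/e$ for
all $i$. The first condition forces $j'=j$. The second says that $c$ is the
coordinatewise remainder of $\theta$ modulo $e$ and that
\begin{equation} \label{eq:Balanced} \tag{*}
\alpha_i=(\theta-c)/e+\delta_{i1}c \quad\text{for all } i\in[e].
\end{equation}
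These $\alpha_i$ do lie in $\NN^m$, and the coefficient of $\xi^\alpha$ in
$\sigma^\theta$ is a positive integer. Up to this factor, the initial form
of $D^\theta G_j$ is therefore
\[ \prod_{i=1}^eD^{\alpha_i}v_{(j,1,c),i}
+\prod_{i=1}^eD^{\alpha_i}v_{(j,2,c),i}. \]
This is a sum of two coprime square-free monomials, hence irreducible. By
\eqref{eq:Balanced} any one of its variables determines $(j,\theta)$. So
the initial forms are irreducible polynomials in pairwise disjoint sets of
variables. They form a prime sequence, because a tensor product of domains
over $L$ is a domain. Now apply Lemma \ref{lm:Degeneration}.

In the general case give $D^\alpha v_{\gamma,i}$ the weight $e(\gamma)$.
The initial form of $D^\theta G_j$ is then $D^\theta(G_j-E_j)$, and we
apply the first case and Lemma \ref{lm:Degeneration} once more.
\end{proof}

\section{Differential strength} \label{sec:Strength}

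We return to $S$. From now on the {\em weight} of $x_{i,\alpha}$ is
$|\alpha|$, and a form has {\em bidegree} $(e,w)$ if all its monomials have
degree $e$ and weight $w$. Let $D_l$ be the $K$-linear derivation of $S$
that agrees with $\partial_l$ on the variables. Then
\begin{equation} \label{eq:Split} \tag{**}
\partial_lg=D_lg+g^{\partial_l},
\end{equation}
where $g^{\partial_l}$ is obtained by differentiating the coefficients of
$g$. If $g$ has bidegree $(e,w)$, then the two terms on the right have
bidegrees $(e,w+1)$ and $(e,w)$.

\begin{de}
The {\em differential strength} of a form $g$ of bidegree $(e,w)$ with
$e\geq1$ is the least strength of $g-\sum_lD_lc_l$, where $c_1,\ldots,c_m$
range over the forms of bidegree $(e,w-1)$. The differential strength of a
list of bihomogeneous forms is the least differential strength of a
non-trivial $K$-linear combination of members of equal bidegree.
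\end{de}

\begin{thm} \label{thm:HighStrength}
There is a number $r(m,s,d,W)$, independent of $K$ and $n$, with the
following property. Let $g_1,\ldots,g_s\in S$ have bidegrees $(e_j,w_j)$
with $1\leq e_j\leq d$ and $w_j\leq W$, and suppose that this list has
differential strength greater than $r(m,s,d,W)$. Then both
$(D^\theta g_j)_{j,\theta}$ and $(\partial^\theta g_j)_{j,\theta}$ are
prime sequences.
\end{thm}

We first show that differential strength can be detected by finitely many
multilinear forms. Let $g$ have bidegree $(e,w)$. Take $n$-tuples of
variables $u_1,\ldots,u_e$ and further variables $z_{i,\alpha}$, and
substitute $\sum_iz_{i,\alpha}u_i$ for the vector
$x_\alpha:=(x_{1,\alpha},\ldots,x_{n,\alpha})$ in $g$. The coefficient
$M_\alpha(u_1,\ldots,u_e)$ of $z_{1,\alpha_1}\cdots z_{e,\alpha_e}$ is a
multilinear form. We call
\[ \tilde g(u;\xi):=\sum_{\alpha=(\alpha_1,\ldots,\alpha_e)}
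M_\alpha(u_1,\ldots,u_e)\,\xi^\alpha \]
the {\em symbol} of $g$. It is homogeneous of degree $w$ in $\xi$. In the
other direction, define a linear map by
$\res(M\xi^\alpha):=M(x_{\alpha_1},\ldots,x_{\alpha_e})$ for multilinear
$M$. Polarisation and the Leibniz rule give
\[ \res(\tilde g)=e!\,g \quad\text{and}\quad
\res(\sigma_lP)=D_l\res(P). \]
Finally, set $\kappa:=(W+1)^{m(d-1)}$, and for $e\leq d$ set
\[ H_e:=\{\eta\in(\ZZ^m)^e\mid \eta_1+\cdots+\eta_e=0,\
\eta_1,\ldots,\eta_{e-1}\in\{0,\ldots,W\}^m\}. \]
This set has at most $\kappa$ elements.

\begin{lm} \label{lm:Interpolation}
For $w=0,\ldots,W$ let $g_{(w)}$ have bidegree $(e,w)$. Suppose that
$\sum_w\tilde g_{(w)}(u;\eta)$ has strength at most $t$ for each
$\eta\in H_e$. Then each $g_{(w)}$ has differential strength at most
$t\kappa^2$.
\end{lm}

\begin{proof}
Let $P_w$ be obtained from $\tilde g_{(w)}$ by substituting
$-\xi_1-\cdots-\xi_{e-1}$ for $\xi_e$. The polynomial $\sum_wP_w$ has
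degree at most $W$ in the remaining $m(e-1)$ variables $\xi$. It has at
most $\kappa$ coefficients, and by interpolation each of these is a linear
combination of the values at the points of $H_e$. So each coefficient has
strength at most $t\kappa$. Since $P_w$ is the part of degree $w$, the form
$\res(P_w)$ has strength at most $t\kappa^2$.

Now write $\tilde g_{(w)}=P_w+\sum_l\sigma_lP_{w,l}$, where $P_{w,l}$ is
multilinear in $u$ and homogeneous of degree $w-1$ in $\xi$. Then
$e!\,g_{(w)}=\res(P_w)+\sum_lD_l\res(P_{w,l})$.
\end{proof}

The next proposition is related to the universality of forms of high
strength \cite{Kazhdan20}. Constant linear substitutions do not suffice
here: they cannot remove the derivatives from $\sum_i(x_i')^2$, nor
separate this form from $\sum_ix_i^2$. Informally, we substitute for $x$ a
sum of terms $u\exp(\eta\cdot\tau)v$. Here $\tau$ is the tuple of
independent variables, $u$ is a constant vector, and $v$ is a new unknown.
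We choose the vectors $u$ so that only products of total frequency zero
survive.

\begin{prop} \label{prop:Specialise}
There is a number $r(m,s,d,W)$ such that the following holds for all
$g_1,\ldots,g_s$ as in Theorem \ref{thm:HighStrength}. With
$L=\overline K$, there is a homomorphism of $L$-algebras
$\pi:S\otimes_KL\rightarrow L\{v\}$, sending variables to linear forms,
such that the $\pi(g_j)$ form a model system and
$\pi(D^\theta g_j)=D^\theta\pi(g_j)$ for all $j$ and $\theta$.
\end{prop}

\begin{proof}
Only the operators $D_l$ occur in this proof, so all scalars are treated as
constants.

{\em A generic substitution.} Call a pair $B=(\gamma,\eta)$ with
$\gamma\in\Gamma$ and $\eta\in H_{e(\gamma)}$ a {\em block} of size
$e(\gamma)$. For each block $B$ and each $i\in[e(\gamma)]$ take an
$n$-tuple of variables $u_{B,i}$, killed by the $D_l$, and a differential
unknown $z_{B,i}$. Write $u_B=(u_{B,i})_i$. The homomorphism $\nu$ defined
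by
\[ \nu(x_\alpha):=\sum_{B,i}(D^\alpha z_{B,i})\,u_{B,i} \]
commutes with the $D_l$. Expand $\nu(g_j)=\sum_\mu c_{j,\mu}(u)\,\mu$,
where $\mu$ runs over the monomials of bidegree $(e_j,w_j)$ in the
$D^\alpha z_{B,i}$.

We use the multigrading with one group for each pair $(B,i)$, both for the
$u$ and for the $D^\alpha z$. Then $c_{j,\mu}$ has the same multidegree as
$\mu$. The number of pairs $(j,\mu)$ is at most a constant $C$ that depends
only on $m,s,d,W$. By Lemma \ref{lm:Multigraded} all $c_{j,\mu}$ lie in
$K[p]=K[p_1,\ldots,p_q]$ for a multihomogeneous regular sequence in $K[u]$
with $q\leq t:=t(C,d)$. We set $r(m,s,d,W):=t\kappa^2$.

{\em Linear parts.} Let $\mathbf 1_B$ be the multidegree that is $1$ at all
pairs $(B,i)$ and $0$ elsewhere. Let $U_B$ be the span of those $p_a$ that
have multidegree $\mathbf 1_B$. An element $c\in K[p]$ of multidegree
$\mathbf 1_B$ is a polynomial in the $p_a$ in a unique way. Let
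$\ell_B(c)\in U_B$ be the linear part of that polynomial. Then
$c-\ell_B(c)$ has strength at most $t$, and it involves only $p_a$ of
multidegree strictly below $\mathbf 1_B$.

If $B$ has size $e_j$, then the coefficients of $\tilde g_j(u_B;\xi)$ are
among the $c_{j,\mu}$. So for fixed $\gamma$, and for each $j$ with
$e_j=e(\gamma)=:e$, we can form the vector
\[ \Lambda_{j,\gamma}:=\Bigl(\ell_{(\gamma,\eta)}\bigl(
\tilde g_j(u_{(\gamma,\eta)};\eta)\bigr)\Bigr)_{\eta\in H_e}
\ \in\ \bigoplus_{\eta\in H_e}U_{(\gamma,\eta)}. \]
These vectors are linearly independent. Indeed, suppose that
$\sum_j\lambda_j\Lambda_{j,\gamma}=0$. Then
$\sum_j\lambda_j\tilde g_j(u;\eta)$ has strength at most $t$ for each
$\eta\in H_e$. By Lemma \ref{lm:Interpolation}, each of the forms
$\sum_{j:\,w_j=w}\lambda_jg_j$ has differential strength at most
$t\kappa^2$. By our hypothesis all $\lambda_j$ vanish.

Hence there are linear functions $\psi_B:U_B\rightarrow K$ such that the
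polynomials
\[ Q_{j,\gamma}(\xi):=\sum_{\eta\in H_e}
\psi_{(\gamma,\eta)}\,\ell_{(\gamma,\eta)}\bigl(
\tilde g_j(u_{(\gamma,\eta)};\xi+\eta)\bigr) \]
have constant term $1$ for $j=j(\gamma)$ and $0$ for all other $j$ with
$e_j=e$. Here $\psi_B\ell_B$ is applied to the coefficients of a polynomial
in $\xi$. Different $\gamma$ involve different blocks, so these choices can
be made for all $\gamma$ simultaneously.

{\em Choosing the vectors.} A homogeneous regular sequence defines a
surjective map between affine spaces over $L$. So there is a point $\bar u$
over $L$ with $p_a(\bar u)=\psi_B(p_a)$ whenever $p_a$ has multidegree
$\mathbf 1_B$ for some block $B$, and with $p_a(\bar u)=0$ for all other
$a$. For multihomogeneous $c\in K[p]$ this has two consequences. First,
$c(\bar u)=\psi_B\ell_B(c)$ if $c$ has multidegree $\mathbf 1_B$. Second,
$c(\bar u)=0$ unless the multidegree of $c$ is a sum of multidegrees
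$\mathbf 1_B$, repetitions allowed.

Let $\bar\nu$ be $\nu$ followed by evaluation at $\bar u$. Let
$Z\subseteq L\{z\}$ be the span of the monomials whose multidegree is such
a sum. Then $Z$ is stable under the $D_l$, and it contains all
$\bar\nu(g_j)$.

{\em Inserting the frequencies.} Define a homomorphism of $L$-algebras
$\epsilon:L\{z\}\rightarrow L\{v\}$ by
\[ \epsilon(D^\alpha z_{(\gamma,\eta),i}):=(D+\eta_i)^\alpha v_{\gamma,i},
\]
and set $\pi:=\epsilon\bar\nu$. For a monomial $\mu$ we have
$\epsilon(D_l\mu)=(D_l+\zeta_l)\epsilon(\mu)$, where $\zeta\in\ZZ^m$ is the
sum of the vectors $\eta_i$ attached to the factors of $\mu$. The $\eta_i$
in one block sum to zero, so $\zeta=0$ for $\mu\in Z$. Thus $\epsilon$
commutes with the $D_l$ on $Z$, and $\pi(D^\theta g_j)=D^\theta\pi(g_j)$.

The terms of $\bar\nu(g_j)$ whose multidegree is a single $\mathbf 1_B$
contribute
$\sum_{\gamma:\,e(\gamma)=e_j}Q_{j,\gamma}\langle v_\gamma\rangle$ to
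$\pi(g_j)$. Every other term has a multidegree that is a sum of at least
two $\mathbf 1_B$, so it involves only blocks of size less than $e_j$.
Hence the $\pi(g_j)$ form a model system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HighStrength}]
By Propositions \ref{prop:Specialise} and \ref{prop:Model} the forms
$\pi(D^\theta g_j)$ are a prime sequence. By Lemma \ref{lm:Specialisation}
so are the $D^\theta g_j$. By \eqref{eq:Split} these are the parts of
highest weight of the forms $\partial^\theta g_j$, and Lemma
\ref{lm:Degeneration} finishes the proof.
\end{proof}

\section{Proofs of the main theorems} \label{sec:Proofs}

\subsection*{Small differential subalgebras}
It remains to reach high differential strength in a bounded number of
steps.

\begin{proof}[Proof of Theorem \ref{thm:Small}]
Set $W:=dh$, so that all monomials in the $f_i$ have weight at most $W$.
Start with the list of bihomogeneous components of positive degree of the
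$f_i$. It has length at most $kd(W+1)$. The type of a form is its bidegree,
and types are ordered lexicographically with the degree first.

Suppose that the current list $g_1,\ldots,g_s$ has differential strength at
most $r:=r(m,s,d,W)$. Then in some bidegree $(e,w)$ there is a non-trivial
combination
\[ \sum_j\lambda_jg_j=\sum_{i=1}^ra_ib_i+\sum_{l=1}^mD_lc_l
=\sum_{i=1}^ra_ib_i+\sum_{l=1}^m(\partial_lc_l-c_l^{\partial_l}). \]
Remove one $g_j$ with $\lambda_j\neq0$. Add the bihomogeneous components of
weight at most $w$ of the $a_i$ and the $b_i$, as well as the $c_l$ and the
$c_l^{\partial_l}$, omitting zeros. These are at most $2r(W+1)+2m$ forms,
all of smaller type and of weight at most $W$. Since $\sum_ia_ib_i$ has
weight $w$, it is a polynomial in the components that we added. So the
differential $K$-algebra generated by the list does not shrink.

By Lemma \ref{lm:Descent} we arrive at a list $g_1,\ldots,g_s$ of
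differential strength greater than $r(m,s,d,W)$, where $s$ is at most a
number $N_0$ that depends only on $m,k,d,h$. Its differential algebra
contains the $f_i$, which is statement (3). Statements (1) and (2) follow
from Theorem \ref{thm:HighStrength} and Lemma \ref{lm:Flat}.

The order of $g_j$ is at most its weight $w_j\leq W$. To bound $F_i$, give
$\partial^\theta y_j$ the bidegree $(e_j,w_j+|\theta|)$. The injective map
$\phi$ preserves the first grading, so $F_i$ has degree at most $d$.
Substituting the $D^\theta g_j$ into the part of highest weight of a
non-zero $F_i$ gives a non-zero result, as they are algebraically
independent. This result is the part of highest weight of $f_i$. Hence
$F_i$ has weight, and therefore order, at most $W$.
\end{proof}

\subsection*{Uniform bounds}
We use the following known bounds for a fixed number of unknowns. For
characteristic sets and Kolchin polynomials we refer to \cite{Kolchin73}.

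\begin{thm}[\cite{Golubitsky09,Harrison12,Li23}] \label{thm:Known}
There is a number $C=C(m,s,b)$, independent of $K$, such that the following
hold for all $F_0,\ldots,F_k\in K\{y_1,\ldots,y_s\}$ of degree and order at
most $b$.
\begin{enumerate}
\item[(a)] If $F_0\in\{F_1,\ldots,F_k\}$, then $F_0^C$ lies in the $C$-th
prolongation of $F_1,\ldots,F_k$.
\item[(b)] The ideal $\{F_1,\ldots,F_k\}$ has at most $C$ components.
\item[(c)] Each component has a characteristic set, for the standard
orderly ranking, whose elements have degree and order at most $C$.
\end{enumerate}
\end{thm}

The order of prolongation in (a) is bounded in \cite{Golubitsky09} and
\cite{Harrison12}. The exponent is then bounded by the effective
Nullstellensatz for ordinary polynomials. Statement (b) is from
\cite{Li23}, and (c) is from \cite{Harrison12}.

\begin{proof}[Proof of Theorem \ref{thm:Bounds}]
Call a quantity bounded if it has a bound that depends only on $m,k,d,h$.
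Apply Theorem \ref{thm:Small} to $f_0,\ldots,f_k$, and use $\phi$ to regard
$T:=K\{y_1,\ldots,y_s\}$ as a subring of $S$. Let $J\subseteq T$ be the
differential ideal generated by $F_1,\ldots,F_k$, and let $J_r\subseteq T$
be their $r$-th prolongation. Then $I_r=J_rS$, and in characteristic $0$ we
have $\{f_1,\ldots,f_k\}=\sqrt{JS}$.

If $f_0\in\sqrt{JS}$, then $F_0\in\sqrt J$ by faithful flatness. So
\eqref{it:null} follows from Theorem \ref{thm:Known}(a).

Let $\fp_1,\ldots,\fp_q$ be the components of $\sqrt J$. By flatness
$\sqrt J\,S=\bigcap_i\fp_iS$. The ideals $\fp_iS$ are prime, and there are
no inclusions among them since $\fp_iS\cap T=\fp_i$. Hence they are the
components of $\sqrt{JS}$, and \eqref{it:comp} follows from Theorem
\ref{thm:Known}(b).

The ideal $J_r$ is extended from the polynomial ring in the
$s\binom{r+dh+m}{m}$ variables $\partial^\theta y_j$ with
$|\theta|\leq r+dh$. As $S$ is flat over that ring, \eqref{it:pd} follows
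from Hilbert's syzygy theorem.

For \eqref{it:kolchin} we linearise, following \cite{Johnson69}. Let
$\fP=\fp S$ be a component, and let $E$ be the differential field of
fractions of $S/\fP$. For $f\in S$ define
\[ \mathrm df:=\sum_{i,\alpha}
\Bigl(\frac{\partial f}{\partial x_{i,\alpha}}\bmod\fP\Bigr)
\partial^\alpha X_i\ \in\ E\{X_1,\ldots,X_n\}. \]
The map $\mathrm d$ commutes with the derivations. Let $M$ be the $E$-span
of $\mathrm d\fP$. The space of linear forms modulo $M$ is the module of
K\"ahler differentials of $E$ over $K$. In characteristic $0$ the
transcendence degree of a set of elements is the dimension of the span of
their differentials. So $\omega_\fP$ is also the Kolchin polynomial of the
prime differential ideal of $E\{X\}$ generated by $M$.

Let $\mathcal A$ be a characteristic set of $\fp$ as in Theorem
\ref{thm:Known}(c). Its elements have distinct leaders of bounded order, so
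their number is bounded. The product of their initials and separants lies
outside $\fp$, and each element of $\fp$ is multiplied into the
differential ideal generated by $\mathcal A$ by a power of that product.
Hence $M$ is spanned by the linear forms $\mathrm d\phi(a)$ with
$a\in\mathcal A$ and their derivatives.

The forms $\mathrm d\phi(a)$ have bounded order. By the Leibniz rule each
of them can be written as $\sum_\alpha\partial^\alpha(\lambda_\alpha)$,
with $|\alpha|$ bounded and with $\lambda_\alpha$ in the $E$-span of
$X_1,\ldots,X_n$. All these $\lambda_\alpha$ together span a space of
bounded dimension $n'$. An $E$-linear change of the unknowns $X_i$
preserves the filtration by order, so we may assume that this space is
spanned by $X_1,\ldots,X_{n'}$. Then
\[ n\binom{t+m}{m}-\omega_\fP(t)=n'\binom{t+m}{m}-\omega'(t), \]
where $\omega'$ is the Kolchin polynomial of a prime differential ideal of
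$E\{X_1,\ldots,X_{n'}\}$ generated by linear forms of bounded order. By
Theorem \ref{thm:Known}(c), now over $E$, this ideal has a characteristic
set of bounded order. The leaders of that set determine $\omega'$, so only
finitely many polynomials occur.
\end{proof}

\section{Remarks}

\begin{enumerate}
\item A bound in Theorem \ref{thm:Bounds}\eqref{it:null} cannot be
independent of both $n$ and $k$. The $k$ equations
\[ x_1=0,\quad x_1'=x_2,\quad\ldots,\quad x_{k-2}'=x_{k-1},\quad
x_{k-1}'=1 \]
are inconsistent. However, $x_1=\tau^{k-1}/(k-1)!$ and its derivatives,
evaluated at $\tau=0$, give a zero of $I_{k-2}$.

\item By Theorem \ref{thm:Small}, membership of $f_0$ in the differential
ideal generated by $f_1,\ldots,f_k$ is equivalent to the same property of
the $F_i$, and so is primality of $\{f_1,\ldots,f_k\}$. For fixed $m,k,d,h$
these questions thus reduce to systems in boundedly many unknowns.

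\item Theorem \ref{thm:Bounds}\eqref{it:kolchin} bounds all coefficients
of $n\binom{t+m}{m}-\omega_\fP(t)$. The coefficient of $t^m$ measures the
differential codimension of $\fP$, for which the differential dimension
conjecture predicts the much sharper bound $k$; see \cite{Janet26} for
recent work. We neither use nor prove that conjecture.

\item The number $N_0$ is obtained by a finite recursion from the function
$A$ in Theorem \ref{thm:AH}. It is very large, and we have not tried to
optimise it.

\item Characteristic $0$ is used for polarisation, for interpolation, and
for the coefficients of $\sigma^\theta$ in Proposition \ref{prop:Model}.
Our proof does not cover difference equations either. The effect of a
derivation on the coefficients has lower weight by \eqref{eq:Split}, and
this has no counterpart for an automorphism.
\end{enumerate}

\end{document}
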